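\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Coulomb Gaps and Conductivity in a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower bounds on the Hartree-Fock tunneling density-of-states of a disordered two-dimensional electron gas in the lowest Landau level. The bounds involve the dimensionless Kubo conductivity $\sigma$ of the Hartree-Fock levels and are uniform in system size. At low temperature $T$ the Fermi level density-of-states of every locally stable solution is at most $50(1+1.8\sigma)\kappa^2T/e^4$, for any filling factor and any disorder potential. For random point scatterers it is at least of order $\sigma T/\ln^2(1/T)$ when $\sigma$ is not small. A pseudo-gap therefore forms unless $\sigma$ grows like $1/T$, and at a critical point with finite nonzero $\sigma$ it is linear up to logarithms. Localization is not assumed.
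\end{abstract}

\maketitle

There are two standard descriptions of the way Coulomb interactions deplete the tunneling density-of-states (DOS) of a disordered system near the chemical potential $\mu$. For diffusing electrons there is a perturbative correction\cite{aal}, which cannot be followed to the energies where it becomes large. For point-like localized electrons there is the stability argument of Efros and Shklovskii\cite{es}, which predicts a linear gap in two dimensions. Neither covers a whole Landau level, since the localization length diverges at the plateau transition. Experiments in strong fields nevertheless show a deep suppression\cite{ashoori,eisenstein}, which is linear in energy in some samples\cite{chan}. Yang and MacDonald\cite{ym} solved the Hartree-Fock (HF) equations for up to 450 flux quanta and found evidence for a linear pseudo-gap, both in the insulator at filling factor $\nu=1/5$ and, unexpectedly, at the critical filling $\nu=1/2$. Later HF calculations reproduced the classical theory at $\nu=1/5$\cite{bh} and indicated a finite critical conductance\cite{ymh,hb}. Scaling arguments connect the gap with a dynamical exponent $z=1$\cite{ps,lw}, and resummations of singular diagrams, which include dynamical screening, give a linear gap at finite conductivity\cite{kopietz,wx}. The HF gap has also been studied numerically at zero field\cite{epperlein,amini}. The closest exact result we know of is that of Bach, Lieb, Loss and Solovej\cite{blls}, which bounds the spacing between an occupied and an empty HF level but not the number of levels per area. In this Letter we prove bounds on the HF DOS which survive the thermodynamic limit and apply to localized and extended states alike.

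We consider $N=\nu N_\phi$ spin-polarized electrons, $0<\nu<1$, in the lowest Landau level of an $L\times L$ torus. Here $N_\phi=L^2/2\pi\ell^2$, $\ell$ is the magnetic length, $\kappa$ is the dielectric constant, and $k_B=1$. The interaction $v(\vec r)$ is the periodic Coulomb potential, with Fourier coefficients $2\pi e^2/\kappa k$ for $\vec k\neq0$ and zero for $\vec k=0$. The HF free energy of a one-body density matrix $0\le\rho\le1$ is
\begin{align}
{\cal F}[\rho]&={\rm Tr}\,V_I\rho+\tfrac12Q(\rho)+T\,{\rm Tr}\,[\rho\ln\rho+(1-\rho)\ln(1-\rho)],\label{free}\\
Q(X)&=\iint v(\vec r-\vec r\,')\left[X(\vec r,\vec r)X(\vec r\,',\vec r\,')-|X(\vec r,\vec r\,')|^2\right],\nonumber
\end{align}
where $V_I$ is the projected disorder potential. A stationary point at fixed $N$ satisfies $\rho=f(H)$. Here $f$ is the Fermi function and $H$ is the HF Hamiltonian, with eigenstates $|\alpha\rangle$ and eigenvalues $\varepsilon_\alpha$. We call a solution stable if the second variation of ${\cal F}$ at fixed $N$ is nonnegative. The HF equilibrium state and all metastable states are stable in this sense.

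We count levels with a triangular window of half-width $w$ centered on an energy $E$,
\begin{equation}
F(\epsilon)=\max\left(1-\frac{|\epsilon-E|}{w},0\right),\qquad
{\cal N}=\frac1{L^2}\sum_\alpha F(\varepsilon_\alpha)^2,\qquad
g(E,w)=\frac{3{\cal N}}{2w}.
\label{dos}
\end{equation}
Since $\int F^2d\epsilon=2w/3$, $g$ is the DOS per area at resolution $w$. Let $q=2\pi/L$. In units of $e^2/h$ the Kubo-Greenwood conductivity for transitions between two energies is
\begin{equation}
K(\epsilon,\epsilon')=\frac{\pi^2}{2q^2L^2}\sum_{|\vec k|=q}\sum_{\alpha\beta}(\varepsilon_\alpha-\varepsilon_\beta)^2\,|\langle\alpha|e^{i\vec k\cdot\vec r}|\beta\rangle|^2\,\delta(\epsilon-\varepsilon_\alpha)\,\delta(\epsilon'-\varepsilon_\beta),
\label{kubo}
\end{equation}
where $\vec k$ runs over the four shortest wavevectors. The conductivity which enters our bounds is
\begin{equation}
\sigma(E,w)=\frac1{8\ln2}\iint d\epsilon\,d\epsilon'\,K(\epsilon,\epsilon')\left[\frac{F(\epsilon)-F(\epsilon')}{\epsilon-\epsilon'}\right]^2 .
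\label{sigma}
\end{equation}
The Fourier transform of a triangle shows that the integral of the last factor is $8\int_0^\infty dy\,y^{-3}\sin^4y=8\ln2$. Thus $\sigma$ is an average of $K$, concentrated on energies within about $w$ of $E$.

We have two main results. For every $V_I$ and every stable solution,
\begin{equation}
g(\mu,T)\le50\,[1+1.8\,\sigma(\mu,T)]\,\frac{\kappa^2T}{e^4},
\label{upper}
\end{equation}
provided that $\kappa\ell T/e^2$ and $e^2/\kappa LT$ are smaller than a pure number. For the lower bound we use the disorder model of Ref.~\cite{ym}, in which $N_I$ point scatterers with strengths $|\lambda_i|\le\lambda$ are placed independently and uniformly. Let $E_0=\lambda/\ell^2+e^2/\kappa\ell$. Then for $T<cE_0$, every $L$, and any choice of self-consistent solutions,
\begin{equation}
\overline{g(\mu,T)}\ge\frac{c\,T}{E_0^2\ell^2\ln^2(E_0/T)}\left[\,\overline{\sigma(\mu,T/2)}-C\,\frac{T}{E_0}\right].
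\label{lower}
\end{equation}
The bar denotes a disorder average. Throughout, $c$ and $C$ are positive constants which depend at most on $N_I/N_\phi$ and may change from line to line.

The classical argument forbids an occupied and an empty low-energy state from being close together. It has two limitations. It requires the states to have positions, and it puts no restriction on states which lie on the same side of $\mu$, although such states are known to cluster\cite{dlr}. We remove the first limitation by working with wave packets, and the second by working at $T>0$. The second variation of Eq.~(\ref{free}) in a traceless Hermitian direction $X$ is\cite{mermin}
\begin{equation}
\delta^2{\cal F}=Q(X)+\sum_{\alpha\beta}\Omega_{\alpha\beta}|X_{\alpha\beta}|^2,\qquad
\Omega_{\alpha\beta}=\frac{\varepsilon_\alpha-\varepsilon_\beta}{f(\varepsilon_\beta)-f(\varepsilon_\alpha)},
\label{hess}
\end{equation}
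with $\Omega_{\alpha\beta}=-1/f'(\varepsilon_\alpha)$ for equal energies. Let $S$ be the span of the levels with $|\varepsilon_\alpha-\mu|<w$. For any two of these levels the mean value theorem gives
\begin{equation}
\Omega_{\alpha\beta}\le\Omega\equiv4T\cosh^2(w/2T).
\label{omega}
\end{equation}
Take orthonormal $u$ and $u'$ in $S$, and set $X=|u\rangle\langle u|-|u'\rangle\langle u'|$ and
\[
\psi(\vec r,\vec r\,')=u(\vec r)u'(\vec r\,')-u'(\vec r)u(\vec r\,').
\]
Direct and exchange terms cancel for a single orbital, so $Q(X)=-\iint v|\psi|^2$. Also ${\rm Tr}X^2=2=\iint|\psi|^2$. Stability therefore requires
\begin{equation}
\iint v(\vec r-\vec r\,')\,|\psi|^2\le\Omega\iint|\psi|^2 .
\label{pair}
\end{equation}
A change of basis in the span of $u$ and $u'$ only multiplies $\psi$ by a constant. Hence Eq.~(\ref{pair}) holds for all $u$ and $u'$ in $S$, orthonormal or not. It is a thermal counterpart of the inequality of Ref.~\cite{blls}, and it makes no distinction between states above and below $\mu$.

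We next turn Eq.~(\ref{pair}) into a statement about distances. Embed the torus in four dimensions by $Z(\vec r)=q^{-1}(\cos qx,\sin qx,\cos qy,\sin qy)$. The Euclidean distance $|Z(\vec r)-Z(\vec r\,')|$ equals $D(\vec r-\vec r\,')$, where
\begin{equation}
D(\vec r)^2=\frac1{q^2}\sum_{|\vec k|=q}(1-\cos\vec k\cdot\vec r)\le r^2 .
\label{chord}
\end{equation}
The function $v-e^2/\kappa D$ is bounded, and it scales as $1/L$ at fixed $\vec r/L$. There is thus a pure number $c_0$, which we may take to be at least 2, such that $v\ge e^2/\kappa D-c_0e^2/\kappa L$. Define
\begin{equation}
\frac1R=\frac{\kappa\Omega}{e^2}+\frac{c_0}{L},
\label{R}
\end{equation}
so that $R\le L/2$. Let $W(\vec r,\vec r\,')$ be any superposition, with nonnegative weights, of functions $|\psi|^2$ which obey Eq.~(\ref{pair}). Then $\iint W/D\le R^{-1}\iint W$. H\"older's inequality, $(\iint W)^3\le(\iint W/D)^2\iint WD^2$, now gives
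\begin{equation}
\iint WD^2\ge R^2\iint W .
\label{spread}
\end{equation}
Two electrons placed in $S$ must have a root-mean-square separation of at least $R$.

To count states we apply Eq.~(\ref{spread}) to wave packets launched from a disc. Let $F(\vec r,\vec x)$ be the kernel of the operator $F(H)$, with $E=\mu$. For each $\vec x$ it is a function of $\vec r$ which lies in $S$. Let $\chi$ be the characteristic function of a disc of radius $r_0\le L/2$ centered at $\vec r_c$, and define
\begin{equation}
A=F(H)\,\chi\,F(H),\qquad a={\rm Tr}A,\qquad m=\int D(\vec r-\vec r_c)^2A(\vec r,\vec r)\,d^2r .
\label{A}
\end{equation}
We choose $u=F(\cdot,\vec x)$ and $u'=F(\cdot,\vec x\,')$, and integrate $|\psi|^2/2$ over $\vec x$ and $\vec x\,'$ in the disc. The result is
\begin{equation}
W=A(\vec r,\vec r)A(\vec r\,',\vec r\,')-|A(\vec r,\vec r\,')|^2 .
\end{equation}
Since $0\le A\le1$, we have $\iint W=a^2-{\rm Tr}A^2\ge a(a-1)$. On the other hand, dropping the second term of $W$ and expanding $|Z(\vec r)-Z(\vec r\,')|^2$ about $Z(\vec r_c)$ gives
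\begin{equation}
\iint WD^2\le2am-2\left|\int[Z(\vec r)-Z(\vec r_c)]A(\vec r,\vec r)\,d^2r\right|^2\le2am .
\end{equation}
It follows from Eq.~(\ref{spread}) that, for every position of the disc,
\begin{equation}
a\le1+2m/R^2 .
\label{local}
\end{equation}
The first term on the right represents the single state which can be held in a region of size $R$. Any further states must spread out of that region.

We now average Eq.~(\ref{local}) over $\vec r_c$. The mean of $a$ is $\pi r_0^2{\cal N}$. For the mean of $m$ we write $\vec r-\vec r_c=(\vec r-\vec x)+\vec y$, with $\vec y$ uniformly distributed in a disc about the origin. By the symmetry of the disc, the average of $\cos\vec k\cdot(\vec r-\vec x+\vec y)$ is $\cos\vec k\cdot(\vec r-\vec x)$ times the average of $\cos\vec k\cdot\vec y$. We use $1-tt'\le(1-t)+(1-t')$ for $t,t'\le1$, together with Eq.~(\ref{chord}). The average of $D(\vec r-\vec x+\vec y)^2$ is then at most $D(\vec r-\vec x)^2+r_0^2/2$. The mean of $m$ is therefore at most $\pi r_0^2(M+{\cal N}r_0^2/2)$, where
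\begin{equation}
M=\frac1{L^2}\iint D(\vec r-\vec x)^2\,|F(\vec r,\vec x)|^2 .
\end{equation}
With the choice $r_0^2=R^2/2$, Eq.~(\ref{local}) becomes
\begin{equation}
{\cal N}R^2\le4/\pi+4M .
\label{count}
\end{equation}

The second moment $M$ is essentially the conductivity. The projection of $e^{i\vec k\cdot\vec r}$ onto the lowest Landau level is $e^{-k^2\ell^2/4}\tau_{\vec k}$, where $\tau_{\vec k}$ is a unitary magnetic translation through a distance $k\ell^2$. Hence $\sum_\beta|\langle\alpha|e^{i\vec k\cdot\vec r}|\beta\rangle|^2=e^{-k^2\ell^2/2}$, and
\begin{align}
\iint[1-\cos\vec k\cdot(\vec r-\vec x)]\,|F(\vec r,\vec x)|^2={}&(1-e^{-k^2\ell^2/2})L^2{\cal N}\nonumber\\
&+\tfrac12\sum_{\alpha\beta}|\langle\alpha|e^{i\vec k\cdot\vec r}|\beta\rangle|^2[F(\varepsilon_\alpha)-F(\varepsilon_\beta)]^2 .
\end{align}
Summing over $|\vec k|=q$ and comparing with Eqs.~(\ref{kubo}) and (\ref{sigma}), we find for any window that
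\begin{equation}
0\le M-\frac{8\ln2}{\pi^2}\,\sigma\le2\ell^2{\cal N}.
\label{Msigma}
\end{equation}
For $R^2>8\ell^2$, Eqs.~(\ref{count}) and (\ref{Msigma}) give the finite-size inequality
\begin{equation}
g(\mu,w)\le\frac{6}{\pi w}\,\frac{1+(8\ln2/\pi)\,\sigma(\mu,w)}{R^2-8\ell^2}.
\label{finite}
\end{equation}
For $w=T$ we have $\Omega=2(1+\cosh1)T$. Since $(24/\pi)(1+\cosh1)^2<49.5$ and $8\ln2/\pi<1.8$, this proves Eq.~(\ref{upper}). The bound is linear in $\sigma$ and can be averaged over disorder directly.

Equation~(\ref{finite}) can be compared with two known results. For $w=T=e^2/\kappa L$ and large $L$ it gives $g\le C(1+\sigma)\kappa/e^2L$, which has the size dependence found numerically at $T=0$\cite{ym,bh}. For the uniform solution of the clean problem at $\nu=1/2$, all levels lie at $\mu$, so that ${\cal N}=1/2\pi\ell^2$ and $\sigma=0$. Taking $w\to0$ and $L\to\infty$, we find that this solution must be unstable for $T<e^2/16\kappa\ell$. Its charge-density-wave instability in fact occurs at about $0.14\,e^2/\kappa\ell$\cite{fpa}.

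We turn to Eq.~(\ref{lower}), which expresses the fact that a small number of levels can carry a finite conductivity only if they move quickly. For $|\vec k|=q$ we introduce the velocity operator
\begin{equation}
J_{\vec k}=(\tau_{\vec k}H\tau_{\vec k}^\dagger-H)/q .
\end{equation}
A direct estimate of its norm grows with $L$, because the Hartree and Fock terms are both long ranged. We therefore introduce a cutoff length $s=\ell(E_0/T)^3$, with $\Lambda=\ln(s/\ell)$, and show that $J_{\vec k}=J'+J''$, where
\begin{equation}
\|J'\|\le CE_0\ell\Lambda,\qquad
\overline{\|J''\|_2^2}\le CE_0^2\ell^2\,(T/E_0)^3N_\phi .
\label{split}
\end{equation}
Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The three terms of $H$ are treated in turn.

Each scatterer contributes to $J_{\vec k}$ an operator of rank at most two and norm at most $C\lambda/\ell$. It is built from coherent states centered near the scatterer, whose overlaps fall off as a Gaussian on the scale $\ell$. Divide the torus into cells of side comparable to $\ell$, and let $n_j$ be the number of scatterers in cell $j$. Cells with $n_j\le\Lambda$ are assigned to $J'$. By the Schur test applied to the overlaps, they contribute at most $CE_0\ell\Lambda$ to its norm. The other cells are assigned to $J''$, and their squared Hilbert-Schmidt norm is at most $CE_0^2\ell^2\sum_{n_j>\Lambda}n_j^2$. The $n_j$ are binomial with bounded mean, so that $\overline{e^{2n_j}}\le C$. The mean of the last sum is therefore at most $Ce^{-\Lambda}N_\phi$, and $e^{-\Lambda}=(T/E_0)^3$ as required.

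The Hartree potential is $\phi=v*n$, where $n(\vec r)=\rho(\vec r,\vec r)$. Its contribution to $J_{\vec k}$ is $\ell^2$ times the projection of a derivative of $\phi$, averaged along a segment of length $q\ell^2$. We write $\phi=\phi'+\phi''$ by splitting each Fourier coefficient according to
\begin{equation}
\frac1p=\frac2{\sqrt\pi}\int_0^sdt\,e^{-p^2t^2}+\frac{{\rm erfc}(ps)}{p}.
\end{equation}
In the lowest Landau level, $0\le\rho\le1$ implies $0\le n\le C/\ell^2$ and $|\nabla n|\le C/\ell^3$. Hence $|\nabla e^{t^2\nabla^2}n|\le C/\ell^2(t+\ell)$, and $\ell^2|\nabla\phi'|\le Ce^2\Lambda/\kappa$. This part is assigned to $J'$. Since $p\,{\rm erfc}^2(ps)\le C/s$, Parseval's identity gives
\begin{equation}
\int|\nabla\phi''|^2\le\frac{Ce^2}{\kappa s}E_H,\qquad E_H=\int\phi\,n .
\end{equation}
To bound $E_H$ we note that ${\rm Tr}\,H(\rho-\nu)\le0$, because $f(\varepsilon_\alpha)$ decreases with energy and has mean $\nu$. The impurity and Fock contributions to this trace are each at most $CE_0N_\phi$ in magnitude. (The trace norm of $V_I$ is at most $C\lambda N_I/\ell^2$, and the norm of the Fock term, given below, is at most $Ce^2/\kappa\ell$.) The Hartree contribution is $E_H-\nu\int\phi\,n_1$, where $n_1$ is the density of a full level. The nonuniform part of $n_1$ has period $L/N_\phi$ and Coulomb energy at most $CE_0N_\phi$, so the Schwarz inequality gives $E_H\le CE_0N_\phi$. Finally, the projection of a function $h$ has squared Hilbert-Schmidt norm at most $C\ell^{-2}\int h^2$. For the contribution of $\phi''$ to $J''$ this gives $CE_0^2\ell^2(\ell/s)N_\phi$, as required.

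The Fock term is $-\sum_{\vec p}U_{\vec p}\,\tau_{\vec p}\,\rho\,\tau_{\vec p}^\dagger$, with $U_{\vec p}=(2\pi e^2/\kappa pL^2)e^{-p^2\ell^2/2}$ and $U_0=0$. After a shift of the summation variable, its contribution to $J_{\vec k}$ is $-\sum_{\vec p}B_{\vec p}\,\tau_{\vec p}\,\rho\,\tau_{\vec p}^\dagger$, where
\begin{equation}
B_{\vec p}=\frac{U_{\vec p-\vec k}-U_{\vec p}}{q}=-B_{\vec k-\vec p},\qquad
|B_{\vec p}|\le\frac{Ce^2}{\kappa L^2}\,\frac{e^{-p^2\ell^2/4}}{|\vec p-\vec k/2|^2}.
\end{equation}
The terms with $|\vec p-\vec k/2|>1/s$ have $\sum|B_{\vec p}|\le Ce^2\Lambda/\kappa$ and are assigned to $J'$. For the remaining terms $\sum B_{\vec p}=0$ by antisymmetry, and $\sum|B_{\vec p}|\,p\le Ce^2/\kappa s$. We may therefore replace $\tau_{\vec p}\rho\tau_{\vec p}^\dagger$ by $\tau_{\vec p}\rho\tau_{\vec p}^\dagger-\rho$ in these terms. Let $J_{\max}=\max_{\vec k}\|J_{\vec k}\|_2$. Using $|f'|\le1/4T$ in the eigenbasis of $H$, and building $\tau_{\vec p}$ from elementary translations, we have
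\begin{equation}
\|\tau_{\vec p}\,\rho\,\tau_{\vec p}^\dagger-\rho\|_2\le\frac1{4T}\|\tau_{\vec p}H\tau_{\vec p}^\dagger-H\|_2\le\frac{Cp}{T}J_{\max}.
\end{equation}
The Fock part of $J''$ thus has Hilbert-Schmidt norm at most $C(T/E_0)^2J_{\max}$. For $T<cE_0$ this is at most $J_{\max}/2$, so that $J_{\max}$ is bounded by twice the sum of all the other contributions. This gives $\overline{J_{\max}^2}\le CE_0^2\ell^2\Lambda^2N_\phi$. Since $(T/E_0)\Lambda^2$ is bounded, Eq.~(\ref{split}) follows.

Now take $E=\mu$ and $w=T/2$, and let $\Pi$ project onto the levels in this window. The difference $|F(\varepsilon_\alpha)-F(\varepsilon_\beta)|$ is at most $|\varepsilon_\alpha-\varepsilon_\beta|/w$, and it vanishes unless one of the two levels is in the window. Since $|\langle\alpha|J_{\vec k}\tau_{\vec k}|\beta\rangle|=|\varepsilon_\alpha-\varepsilon_\beta|\,|\langle\alpha|\tau_{\vec k}|\beta\rangle|/q$, we obtain
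\begin{align}
\overline{\sigma(\mu,T/2)}&\le\frac{C}{L^2T^2}\sum_{|\vec k|=q}\left(\overline{\|\Pi J_{\vec k}\|_2^2}+\overline{\|J_{\vec k}\tau_{\vec k}\Pi\|_2^2}\right)\nonumber\\
&\le\frac{CE_0^2\ell^2\Lambda^2}{T^2}\,\frac{\overline{{\rm Tr}\,\Pi}}{L^2}+C\frac{T}{E_0}.
\end{align}
By Eq.~(\ref{dos}), ${\rm Tr}\,\Pi/L^2\le(8T/3)\,g(\mu,T)$. This proves Eq.~(\ref{lower}).

The two bounds account for the similarity between $\nu=1/5$ and $\nu=1/2$ noted in Ref.~\cite{ym}. Delocalization enters Eq.~(\ref{upper}) only through the factor $1+1.8\sigma$, which is less than two for a critical conductivity of $e^2/2h$. If $\overline\sigma$ remains between two positive constants as first $L\to\infty$ and then $T\to0$, the averaged DOS satisfies
\begin{equation}
\lim_{T\to0}\frac{\ln\overline{g(\mu,T)}}{\ln T}=1 .
\end{equation}
The HF gap at such a critical point can therefore have no anomalous exponent. By Eq.~(\ref{Msigma}) the size $(\overline M/\overline{\cal N})^{1/2}$ of the Fermi level wave packets then scales as $1/T$ up to a logarithm, which is the statement $z=1$ for the HF levels. (It does not determine the diffusion of charge, which involves the compressibility\cite{ywm}.)

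Much less than a finite conductivity is needed for a pseudo-gap to exist. The ac conductivity of the HF levels is $\sigma_{ac}(\omega)=\int d\epsilon\,K(\epsilon,\epsilon+\omega)[f(\epsilon)-f(\epsilon+\omega)]/\omega$. Take $E=\mu$ and $w=T$. Whenever $F(\epsilon)\neq F(\epsilon+\omega)$, one of the two energies is within $T$ of $\mu$, and so $f(\epsilon)-f(\epsilon+\omega)\ge c\min(\omega/T,1)$. Also $|F(\epsilon)-F(\epsilon+\omega)|\le\min(\omega/T,1)$. Equations~(\ref{sigma}) and (\ref{upper}) then give
\begin{equation}
g(\mu,T)\le\frac{C\kappa^2}{e^4}\left[T+\int_0^\infty d\omega\,\frac{T}{T+\omega}\,\sigma_{ac}(\omega)\right].
\label{drude}
\end{equation}
The DOS can avoid vanishing only if a finite oscillator strength collapses to zero frequency as $T\to0$, as it does for ballistic electrons.

Finally we consider $T=0$ itself, where stability restricts only pairs made from an occupied and an empty state. Suppose that the $N$ lowest levels are filled, that $\varepsilon_N\le\mu\le\varepsilon_{N+1}$, and that the energy is a local minimum among Slater determinants. For normalized $u$ in the occupied space and $u'$ in the empty space, the rotation $u\to u\cos\theta+u'\sin\theta$ changes the energy by\cite{blls}
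\[
\sin^2\theta\left[\langle u'|H|u'\rangle-\langle u|H|u\rangle-\tfrac12\iint v|\psi|^2\right].
\]
If $u$ and $u'$ are drawn from windows $F_-$ and $F_+$ centered at $\mu-w$ and $\mu+w$, Eqs.~(\ref{pair}) and (\ref{spread}) therefore hold with $\Omega=4w$. Define $A_\pm$, $a_\pm$ and $m_\pm$ as in Eq.~(\ref{A}), now with $r_0=R/4$. Form $W$ as before, with $u=F_-(\cdot,\vec x)$ and $u'=F_+(\cdot,\vec x\,')$. These packets are orthogonal, so $\iint W=a_+a_-$, and the integral of $W$ over $\vec r\,'$ is $[a_+A_-(\vec r,\vec r)+a_-A_+(\vec r,\vec r)]/2$. The triangle inequality for $D$ gives
\[
\iint WD^2\le2(a_+m_-+a_-m_+),\qquad m_\pm\le2r_0^2a_\pm+2l_\pm,
\]
where $l_\pm=\iint\chi(\vec x)D(\vec r-\vec x)^2|F_\pm(\vec r,\vec x)|^2$. Equation~(\ref{spread}) then yields $\min(a_+,a_-)\le8(l_++l_-)/R^2$. Let $g_\pm=3a_\pm/2\pi r_0^2w$ be the local DOS at $\mu\pm w$, averaged over the disc. We average over $\vec r_c$, using Eq.~(\ref{Msigma}) and ${\cal N}_++{\cal N}_-\le1/2\pi\ell^2$. For large $L$ the result is
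\begin{equation}
\big\langle\min(g_+,g_-)\big\rangle_{\vec r_c}\le62\,\big\{1+1.8\,[\sigma(\mu+w,w)+\sigma(\mu-w,w)]\big\}\,\frac{\kappa^2w}{e^4}.
\label{zero}
\end{equation}
This is a linear bound on the full $T=0$ DOS if low-energy electron and hole states are not segregated on the scale $R$, as is assumed in the classical argument. We have not been able to remove that proviso at $T=0$. It is not needed for Eq.~(\ref{upper}).

In conclusion, we have shown that the HF tunneling DOS at the Fermi level of a disordered Landau level is bounded above by a multiple of $(1+\sigma)T$ and below by a multiple of $\sigma T/\ln^2(1/T)$, apart from the small correction in Eq.~(\ref{lower}). The inequalities hold at every filling factor and in the thermodynamic limit. They replace the extrapolation from finite samples by a proof that the Coulomb gap forms whenever transport is slower than ballistic, and that its exponent is one when the conductivity is finite and nonzero. We have not proved that $\sigma$ is finite. It is the conductivity of the self-consistent Hamiltonian without vertex corrections, and the numerical evidence for a finite critical value\cite{ymh,hb} concerns closely related quantities. Our results also make no claim about correlations beyond the HF approximation.

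\end{document}
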